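\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\def\Spec{{\rm Spec}}
\def\Frac{{\rm Frac}}
\def\Bl{{\rm Bl}}
\def\reg{{\rm reg}}
\def\sing{{\rm sing}}
\def\Reg{{\rm Reg}}
\def\RZ{{\rm RZ}}
\def\bfA{{\bf A}}
\def\bfP{{\bf P}}
\def\calC{{\mathcal C}}
\def\calE{{\mathcal E}}
\def\calI{{\mathcal I}}
\def\calJ{{\mathcal J}}
\def\calL{{\mathcal L}}
\def\calO{{\mathcal O}}
\def\gta{{\mathfrak a}}
\def\gtm{{\mathfrak m}}
\def\gtn{{\mathfrak n}}
\def\gtp{{\mathfrak p}}
\def\gtq{{\mathfrak q}}
\def\gtP{{\mathfrak P}}
\def\ol{\overline}
\def\wh{\widehat}

\newtheorem{theorsect}{Theorem}[section]
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\begin{document}

\title[Desingularization and blow ups of regular schemes]{Desingularization of quasi-excellent
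schemes reduces to blow ups of regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck conjectured that every reduced locally noetherian quasi-excellent scheme admits a
resolution of singularities. For schemes with infinite residue fields, in any characteristic, we
prove that the conjecture is equivalent to its special case for blow ups of complete regular local
rings. Dimension $d$ of the general case follows from dimension $d+1$ of the special one. The main
step deduces local uniformization of an arbitrary complete local domain from that of the blow up of
a regular scheme along an ideal with two generators.
\end{abstract}

\keywords{Resolution, singularities, quasi-excellent, local uniformization, patching}

\maketitle

\section{Introduction}

A {\em desingularization} of a reduced noetherian scheme $X$ is a blow up $X'\to X$ such that $X'$
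is regular and the center lies in the singular locus $X_\sing$. If $X$ is only locally noetherian,
then a {\em resolution} of $X$ is a morphism which is a desingularization over each noetherian open
subscheme. So a resolution is proper, and it does not change the regular locus $X_\reg$.
Grothendieck suggested in \cite[7.9.6]{EGAIV} that all reduced locally noetherian quasi-excellent
schemes can be resolved. We will understand his conjecture in the sense just described.

In characteristic zero the conjecture is a theorem. Hironaka \cite{Hir} treated schemes of finite
type over local quasi-excellent rings, and Temkin settled the noetherian case in \cite{Tem} and the
general case in \cite{Tem2}. In arbitrary characteristic, Cossart and Piltant \cite{CP} resolved
quasi-excellent threefolds by proper morphisms. Very recently, Perry and Schreieder \cite{PS}
sketched a resolution of varieties over perfect fields whose characteristic is large with respect to
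the dimension. They also report an anonymous formalized proof of resolution in arbitrary positive
characteristic. We have not examined that proof, and neither of these two results is used below.

Among singular schemes, the blow ups of regular schemes look very special. Each of them is birational
to a regular scheme by its definition, whereas finding even one regular model is a central difficulty
in general. The purpose of this paper is to show that they nevertheless carry the whole problem. If
blow ups of complete regular local rings can be desingularized, then so can all reduced
quasi-excellent schemes with infinite residue fields. We assume nothing about how these
desingularizations are obtained. They need not be functorial, they need not factor into blow ups with
regular centers, and their exceptional divisors need not have normal crossings.

We do not prove Grothendieck's conjecture. Our result is a reduction, and by itself it does not
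resolve a new class of singularities. In addition, finite residue fields require an extra assumption.

\subsection{Overview of the paper}

Let us say that a complete regular local ring $A$ {\em satisfies} (B) if the blow up of $\Spec(A)$
along any non-zero ideal admits a desingularization. Here is the main result.

\begin{theorsect}\label{mainth}
Let $d$ be a natural number or infinity. Assume that (B) is satisfied by all complete regular local
rings of dimension at most $d+1$ with infinite residue field. Then any reduced locally noetherian
quasi-excellent scheme of dimension at most $d$ with infinite residue fields admits a resolution.
\end{theorsect}

For $d=\infty$ the assumption is a special case of the conclusion, so the two are equivalent. When
finite residue fields are allowed, we obtain the following variant.

\begin{theorsect}\label{finiteth}
Assume that (B) is satisfied by all complete regular local rings of dimension at most $d+1$, and that
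complete local domains of dimension at most $d$ with finite residue field admit local uniformization.
Then any reduced locally noetherian quasi-excellent scheme of dimension at most $d$ admits a
resolution.
\end{theorsect}

If $A$ has dimension $n$ and its residue field is infinite and perfect, then it suffices to check (B)
on ideals with $2n+1$ generators, see proposition \ref{genprop}.

In \S\ref{localch} we reduce to blow ups of complete local rings whose singularities lie in the
closed fiber. The argument is that of Temkin \cite[2.3.4]{Tem}. We treat all maximal points of the
bad locus at once, and this covers locally noetherian schemes without using functoriality.

In \S\ref{patchch} we show that (B) and local uniformization together imply resolution. We use
Zariski's method of patching \cite{Zar}, see \cite{Pil} for an axiomatic treatment. Property (B)
replaces the arguments which confine that method to dimension three. The local uniformizations we
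patch must be trivial outside of the closed fiber, and we arrange this using the treatment of
composite valuations by Novacoski and Spivakovsky \cite{NS}.

The main step is made in \S\ref{pencilch}, where local uniformization is deduced from (B). It is
enough to consider a hypersurface $f=0$ in a regular scheme. Classically, one resolves it by making
$f$ a monomial, but (B) gives no control on divisors. Instead, we choose $h$ so small that the
hypersurfaces $f=\lambda h$ are all isomorphic to the given one. This is an instance of finite
determinacy, as in Krasner's lemma or \cite{Elk}. Then we desingularize the blow up along $(f,h)$. In
positive characteristic it may happen that all members of the resulting pencil are singular. However,
for a fixed valuation almost all members are regular at its center, and this is all that patching
needs. For a result in the opposite direction, which obtains principalization on regular schemes from
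a desingularization hypothesis, see \cite{CPS}.

\subsection{Terminology and notation}

All schemes are locally noetherian, except for spectra of valuation rings. All complete local rings
are noetherian. We use the following standard facts, see \cite[\S7.8]{EGAIV} and
\cite[\S\S23, 32]{Mat}. Complete local rings are quasi-excellent, and quasi-excellence is inherited by
schemes of finite type. If $X$ is quasi-excellent, then $X_\sing$ is closed and the homomorphisms
$\calO_{X,x}\to\wh\calO_{X,x}$ are regular. Regular morphisms preserve reducedness, and the singular
locus of the source is the preimage of that of the target.

The ring of a valuation $v$ and its maximal ideal are denoted $\calO_v$ and $\gtm_v$. Let $B$ be a
local domain and $v$ be a valuation of $\Frac(B)$ such that $\calO_v$ dominates $B$. A
{\em uniformization} of $B$ along $v$ is a regular local ring $B'$ with $B\subset B'\subset\calO_v$,
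which is essentially of finite type over $B$ and is dominated by $\calO_v$. We say that $B$
{\em admits local uniformization} if it has a uniformization along any such $v$.

Throughout the paper, $\calC$ denotes either the class of all fields or the class of infinite fields.
A {\em $\calC$-scheme} is a scheme whose residue fields are in $\calC$. The spectrum of a local ring
with residue field in $\calC$ is a $\calC$-scheme, and so is any scheme over a $\calC$-scheme. We
write ${\rm B}(n)$ for the assertion that (B) is satisfied by all complete regular local rings of
dimension at most $n$ with residue field in $\calC$.

\section{Blow ups and localization}\label{localch}

\subsection{Ideals and blow ups}

We will use the following properties of blow ups of noetherian schemes, often without mention.

(1) A composition of blow ups whose centers lie over a closed set $T$ is a blow up whose center lies
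in $T$, see \cite[2.1.4]{Tem}.

(2) An ideal on an open subscheme extends to an ideal on the whole scheme whose support is the closure
of the original support, see \cite[2.1.1]{Tem}.

(3) Blow ups commute with flat base change. The blow up along $\calI\calJ$ is the blow up of
$\Bl_\calI(X)$ along the pullback of $\calJ$.

(4) Blowing up the scheme-theoretic intersection of two closed subschemes separates their strict
transforms, see \cite[\S4.1]{Tem}.

\begin{defin}
Let $R$ be a reduced complete local ring of positive dimension. A {\em model} of $R$ is a blow up of
$\Spec(R)$ with nowhere dense center. A model is {\em special} if it is regular outside of its closed
fiber. A blow up of a model is {\em vertical} if its center lies in the closed fiber.
\end{defin}

The dimension of a model is at most $\dim(R)$. A vertical blow up of a special model is again a
special model.

\begin{lem}\label{complem}
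Assume that for each minimal prime $\gtp$ of $R$, any special model of $R/\gtp$ has a regular vertical
blow up. Then any special model of $R$ has a regular vertical blow up.
\end{lem}
\begin{proof}
Let $Y$ be a special model of $R$. It is reduced, and its irreducible components are the strict
transforms of the schemes $\Spec(R/\gtp)$. They meet only in the closed fiber and are special models
of the rings $R/\gtp$. Applying (4) repeatedly, we find a vertical blow up of $Y$ which is a disjoint
union of special models of these rings. It remains to apply the assumption to each of them and use
(1).
\end{proof}

\subsection{Reduction to complete local rings}

\begin{prop}\label{locprop}
Let $X$ be a reduced quasi-excellent scheme and $Y\to X$ be a blow up with nowhere dense center. For a
non-maximal point $x\in X$, set $R_x=\wh\calO_{X,x}$.

(i) Assume that any special model of any $R_x$ has a regular vertical blow up. Then there exists a
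morphism $Y'\to Y$ with regular $Y'$, which over each noetherian open subscheme of $X$ is a blow up
whose center lies over the image of $Y_\sing$ in $X$.

(ii) Assume that any special model of any $R_x$ admits a desingularization. Then $Y$ admits a
resolution.
\end{prop}
\begin{proof}
We construct blow ups $Y_{n+1}\to Y_n$ starting with $Y_0=Y$. Let $T_n$ be the image of $(Y_n)_\sing$
in $X$. It is closed by properness, and $T_0$ is nowhere dense. The center of $Y_{n+1}\to Y_n$ will
lie over $T_n$, so that $T_{n+1}\subset T_n$.

Let $x$ be a maximal point of $T_n$. Set $Y_{n,x}=Y_n\times_X\Spec(\calO_{X,x})$ and
$\wh Y=Y_n\times_X\Spec(R_x)$. By (1) and (3), $\wh Y$ is a model of $R_x$. The singular locus of
$Y_{n,x}$ lies over $x$ and the morphism $\wh Y\to Y_{n,x}$ is regular, hence this model is special.
Choose a closed subscheme $Z_x$ of $\wh Y$ which is supported in the closed fiber and whose blow up is
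regular. In case (ii), choose it to be supported in $\wh Y_\sing$.

A power of the maximal ideal of $R_x$ vanishes on $Z_x$. Therefore $Z_x$ is the base change of a
closed subscheme of $Y_{n,x}$, which we denote by the same letter. The blow up of $Y_{n,x}$ along
$Z_x$ is regular by faithfully flat descent. In case (ii), $Z_x$ is supported in $(Y_n)_\sing$.

Let $\calI_x\subset\calO_{Y_n}$ be the ideal of the schematic image of the quasi-compact morphism
$Z_x\to Y_n$. Its support is the closure of $Z_x$, so it lies over the closure of $x$. Its restriction
to $Y_{n,x}$ defines $Z_x$, because schematic images commute with flat base change. Its restriction to
$Y_{n,x'}$ is trivial for any other maximal point $x'$ of $T_n$. A noetherian open subscheme of $X$
meets only finitely many irreducible components of $T_n$. Thus the product of all $\calI_x$ is locally
finite, and we define $Y_{n+1}$ to be the blow up along this product. By the construction, $T_{n+1}$
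contains no maximal point of $T_n$.

Let $V\subset X$ be a noetherian open subscheme. The closed sets $T_n\cap V$ decrease strictly as long
as they are non-empty, so they are empty for large $n$. From that moment on, $Y_n\times_XV$ is regular
and does not change. These schemes glue to a regular scheme $Y'$ over $Y$, and (i) follows from (1).
In case (ii), the center of $Y_{n+1}\to Y_n$ lies in $(Y_n)_\sing$. By induction all centers lie over
$Y_\sing$, and (1) shows that $Y'\to Y$ is a resolution.
\end{proof}

Property (B) will be used only through the following corollary.

\begin{cor}\label{Bcor}
Assume ${\rm B}(n)$. Let $Y$ be an integral noetherian quasi-excellent $\calC$-scheme of dimension at
most $n$, and let $g:Z\to Y$ be the blow up along a non-zero ideal. Then there exists a blow up
$Z'\to Z$ such that $Z'$ is regular at all points over $Y_\reg$, and the center lies in the closure of
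$Z_\sing\cap g^{-1}(Y_\reg)$.
\end{cor}
\begin{proof}
By proposition \ref{locprop} (ii) applied to $g^{-1}(Y_\reg)\to Y_\reg$, the scheme $g^{-1}(Y_\reg)$
admits a desingularization. Extend its ideal to $Z$ using (2).
\end{proof}

Note that $Z'\to Z$ is an isomorphism over $Z_\reg$. If $Y$ is a model and $g$ is vertical, then
$Z_\sing\cap g^{-1}(Y_\reg)$ lies in the closed fiber, so $Z'\to Z$ is vertical too.

\section{Patching of local uniformizations}\label{patchch}

In \S\S\ref{twosec}--\ref{vertsec} we fix a complete local domain $(R,\gtm)$ of dimension $n>0$ with
residue field in $\calC$ and fraction field $K$, and we assume ${\rm B}(n)$.

\subsection{Patching two models}\label{twosec}

Let $\RZ$ be the Riemann--Zariski space of the valuations $v$ of $K$ with $R\subset\calO_v$. It is
quasi-compact, and for any model $X$ the map $\RZ\to X$ sending a valuation to its center is
continuous and surjective, see \cite[Ch. VI, \S17]{ZS}. Let $\Reg(X)\subset\RZ$ denote the preimage of
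$X_\reg$. This set is open, and it equals $\RZ$ if and only if $X$ is regular.

\begin{lem}\label{patchlem}
For any two vertical blow ups $X_1$ and $X_2$ of a model $X$, there exists a vertical blow up $X'$ of
$X$ such that $\Reg(X')\supset\Reg(X_1)\cup\Reg(X_2)$.
\end{lem}
\begin{proof}
Let $Z$ be the blow up of $X$ along the product of the ideals defining $X_1$ and $X_2$. It is a
vertical blow up of $X$, $X_1$ and $X_2$. Corollary \ref{Bcor} applied to $Z\to X_2$ gives a vertical
blow up $Z'\to Z$ with $\Reg(Z')\supset\Reg(X_2)$. Now apply the corollary to the vertical blow up
$Z'\to X_1$. We obtain a vertical blow up $X'\to Z'$ which is regular over $(X_1)_\reg$ and is an
isomorphism over $Z'_\reg$. Hence $\Reg(X')$ contains both $\Reg(X_1)$ and $\Reg(Z')$.
\end{proof}

\subsection{Vertical uniformization}\label{vertsec}

Let $X$ be a special model and $v\in\RZ$ be a valuation which dominates $R$. Choose $\pi\in\gtm$ which
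generates $\gtm\calO_v$. Then $\gtp=\bigcap_N\pi^N\calO_v$ is a prime ideal of $\calO_v$. Let $x$ and
$\xi$ be the images of $\gtm_v$ and $\gtp$ under $\Spec(\calO_v)\to X$, and set $B=\calO_{X,x}$ and
$\gtq=\gtp\cap B$. Since $\pi\notin\gtp$, the point $\xi$ is not in the closed fiber. So the ring
$\calO_{X,\xi}=B_\gtq$ is regular.

The residue field $k(\xi)$ embeds in $\Frac(\calO_v/\gtp)$, and its intersection with $\calO_v/\gtp$
is the ring of a valuation $\ol v$ which dominates $B/\gtq$. As in any valuation ring, we have
$\gtp(\calO_v)_\gtp=\gtp$. Therefore an element of $\calO_{X,\xi}$ lies in $\calO_v$ if and only if
its residue lies in $\calO_{\ol v}$, and similarly for the maximal ideals.

The following lemma is a form of the argument of \cite{NS}. What matters for us is that $B'$ stays
inside $\calO_{X,\xi}$.

\begin{lem}\label{liftlem}
If $B/\gtq$ has a uniformization along $\ol v$, then $B$ has a uniformization $B'$ along $v$ such that
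$B'\subset\calO_{X,\xi}$.
\end{lem}
\begin{proof}
Let $\ol B$ be the given uniformization. It is a localization of a ring
$(B/\gtq)[\ol g_1,\dots,\ol g_m]$. Lift the elements $\ol g_i$ to $g_i\in\calO_{X,\xi}$, so that
$g_i\in\calO_v$, and let $B_1$ be the localization of $B[g_1,\dots,g_m]$ at the center of $v$. Then
$B_1\subset\calO_{X,\xi}$, and the image of $B_1$ in $k(\xi)$ is $\ol B$. Let $\gtq_1$ be the kernel
of $B_1\to\ol B$. The localization of $B_1$ at $\gtq_1$ is $\calO_{X,\xi}$.

Choose $y_1,\dots,y_c\in\gtq_1$ which form a regular system of parameters of $\calO_{X,\xi}$, and
choose $b\in B_1\setminus\gtq_1$ such that $b\gtq_1\subset(y_1,\dots,y_c)$. The ring
$B_2=B_1[y_1/b,\dots,y_c/b]$ is contained in $\calO_v\cap\calO_{X,\xi}$, and its image in $k(\xi)$ is
again $\ol B$. The ideal $\gtq_2=(y_1/b,\dots,y_c/b)B_2$ contains $\gtq_1$, so $B_2/\gtq_2$ is a
quotient of $B_1/\gtq_1=\ol B$. Since $\gtq_2$ vanishes in $k(\xi)$, we obtain that
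$B_2/\gtq_2=\ol B$. Thus $\gtq_2$ is prime, and it has height $c$ because the corresponding
localization is $\calO_{X,\xi}$.

Let $B'$ be the localization of $B_2$ at the center of $v$, which is the preimage of the maximal ideal
of $\ol B$. The maximal ideal of $B'$ is generated by $c+\dim(\ol B)$ elements, and
$\dim(B')\ge c+\dim(\ol B)$. Hence $B'$ is regular.
\end{proof}

\begin{lem}\label{vertlem}
If $B$ has a uniformization $B'\subset\calO_{X,\xi}$ along $v$, then $v\in\Reg(X')$ for some vertical
blow up $X'$ of $X$.
\end{lem}
\begin{proof}
Write $B'$ as the localization of $B[a_1/b,\dots,a_m/b]$ at the center of $v$, where $a_i\in B$ and
$b\in B\setminus\gtq$. Extend the ideal $(b,a_1,\dots,a_m)$ to an ideal $\calJ\subset\calO_X$, and set
$X_1=\Bl_\calJ(X)$. The local ring of $X_1$ at the center of $v$ is $B'$, so $v\in\Reg(X_1)$.

Since $b\notin\gtp$, there exists $N$ with $\gtm^N\subset b\calO_v$. Set $\calI=\calJ+\gtm^N\calO_X$,
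$X_2=\Bl_\calI(X)$ and $X_3=\Bl_{\calI\calJ}(X)$. Both $X_2\to X$ and $X_3\to X_1$ are vertical blow
ups. Let $x_2$ be the center of $v$ on $X_2$. The ideal $\calI\calO_{X_2,x_2}$ is principal and $b$
generates $\calI\calO_v$, hence $b$ generates $\calI\calO_{X_2,x_2}$. It follows that $b$ also
generates $\calJ\calO_{X_2,x_2}$. Thus $X_3\to X_2$ is an isomorphism over a neighborhood $V$ of
$x_2$.

By corollary \ref{Bcor}, there is a vertical blow up $X_4\to X_3$ which is regular over $(X_1)_\reg$.
In particular, $v\in\Reg(X_4)$. Restrict the ideal of this blow up to $V$ and extend it to $X_2$ using
(2). The resulting blow up $X'\to X_2$ is vertical and coincides with $X_4$ over $V$. Hence
$v\in\Reg(X')$.
\end{proof}

\subsection{From local uniformization to resolution}

\begin{theor}\label{patchth}
Let $d$ be a natural number or infinity. Assume ${\rm B}(d)$, and assume that complete local domains of
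dimension at most $d$ with residue field in $\calC$ admit local uniformization. Then any reduced
quasi-excellent $\calC$-scheme of dimension at most $d$ admits a resolution.
\end{theor}
\begin{proof}
For a natural number $n\le d$, consider the following statement ${\rm P}(n)$: {\sl if $R$ is a complete
local domain with residue field in $\calC$ and $0<\dim(R)\le n$, then any special model of $R$ has a
regular vertical blow up.} By lemma \ref{complem} and proposition \ref{locprop} (i) with $Y=X$, it
suffices to prove these statements. For the same reason, ${\rm P}(n)$ implies that reduced
quasi-excellent $\calC$-schemes of dimension at most $n$ admit a resolution.

We use induction on $n$, the statement ${\rm P}(0)$ being empty. Let $X$ be a special model of a
domain $R$ of dimension $n$. We claim that any $v\in\RZ$ lies in $\Reg(X')$ for some vertical blow up
$X'$ of $X$. If $v$ does not dominate $R$, then we can take $X'=X$. Otherwise we use the notation of
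\S\ref{vertsec}. By lemmas \ref{liftlem} and \ref{vertlem}, we have only to uniformize $B/\gtq$ along
$\ol v$.

Case 1. {\sl The point $\xi$ is not the generic point of $X$.} The closure of $\xi$ has dimension less
than $n$, so it admits a desingularization by the induction assumption. The local ring of this
desingularization at the center of $\ol v$ is as required.

Case 2. {\sl The point $\xi$ is the generic point of $X$.} Now $\gtq=0$ and $\ol v=v$. By our
assumption $R$ has a uniformization along $v$. Writing its generators with a common denominator, we
see that it is a local ring of a model $Y$, and then $v\in\Reg(Y)$. Let $Z$ be the blow up of
$\Spec(R)$ along the product of the ideals defining $X$ and $Y$. Corollary \ref{Bcor} applied to
$Z\to Y$ gives a model $Z'$ which dominates $X$ and satisfies $v\in\Reg(Z')$. Its local ring at the
center of $v$ is a uniformization of $B$.

This proves the claim. By quasi-compactness, $\RZ$ is covered by finitely many sets $\Reg(X_i)$, where
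the $X_i$ are vertical blow ups of $X$. Using lemma \ref{patchlem} repeatedly, we obtain a vertical
blow up $X'$ with $\Reg(X')=\RZ$. Then $X'$ is regular.
\end{proof}

\section{Pencils and main results}\label{pencilch}

\subsection{A pencil of isomorphic hypersurfaces}\label{pencilsec}

Let $R$ be a complete local domain of dimension $n>0$ with fraction field $K$ and residue field $k$.
There exists a complete regular local subring $(A,\gtm_A)$ with residue field $k$ such that $R$ is
finite over $A$ and $K$ is separable over $L=\Frac(A)$. If $K$ has characteristic zero, this is
Cohen's theorem, see \cite[29.4]{Mat}. Otherwise it is Gabber's refinement of that theorem, see
\cite[Exp. VI, 2.1.1]{ILO}.

Choose $z\in R$ with $K=L(z)$, and let $f\in A[Z]$ be its minimal polynomial. Set $R_0=A[z]$ and
$\delta=f'(z)$. Then $\delta\neq0$, and the norm of $\delta$ is a non-zero element of
$A\cap\delta R_0$. Multiplying the square of this norm by a non-zero element of $\gtm_A$, we obtain an
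element
$$0\neq h\in A,\qquad h=\varepsilon\delta^2,\qquad\varepsilon\in\gtm_AR_0.$$
Set $c=\varepsilon\delta$, so that $c\delta=h$ and $c^2=\varepsilon h$. Taylor expansion gives a
polynomial $G\in R_0[T]$ such that
$$f(z+cT)=hF(T),\qquad F(T)=T+\varepsilon T^2G(T).$$

\begin{lem}\label{hensellem}
For any $\lambda\in A$ there exists $t_\lambda\in R_0$ such that $F(t_\lambda)=\lambda$ and
$t_\lambda\equiv\lambda$ modulo $\gtm_AR_0$. The element $z_\lambda=z+ct_\lambda$ is a root of
$f-\lambda h$, and $A[z_\lambda]=R_0$.
\end{lem}
\begin{proof}
The ring $R_0$ is $\gtm_A$-adically complete and $F(T)\equiv T$ modulo $\gtm_A$, so $t_\lambda$ exists
by Hensel's lemma. Then $f(z_\lambda)=hF(t_\lambda)=\lambda h$. Since $z_\lambda\equiv z$ modulo
$\gtm_AR_0$, we have $A[z_\lambda]+\gtm_AR_0=R_0$, and Nakayama's lemma gives the last assertion.
\end{proof}

\subsection{Uniformization by members of the pencil}

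Keep the above notation, and set $u=f/h$ and $H=A[Z,u]\subset L(Z)$. Thus $\Spec(H)$ is a chart of the
blow up of the regular scheme $\bfA^1_A$ along $(f,h)$.

\begin{prop}\label{pencilprop}
Assume that $k$ is infinite, and that any valuation ring of $L(Z)$ which contains $H$ contains a
regular finitely generated $H$-subalgebra. Then $R$ admits local uniformization.
\end{prop}
\begin{proof}
Let $v$ be a valuation of $K$ which dominates $R$, and let $\kappa=\calO_v/\gtm_v$. A bar will denote
reduction modulo $\gtm_v$. Let $w$ be the Gauss extension of $v$ to $K(T)$. Its ring consists of the
fractions $P/Q$ with $P,Q\in\calO_v[T]$ and $\ol Q\neq0$.

Step 1. {\sl Choice of a regular model.} Embed $L(Z)$ in $K(T)$ by sending $Z$ to $z+cT$. Then
$u=F(T)$, so $H\subset R_0[T]\subset\calO_w$. By our assumption there is a regular finitely generated
$H$-algebra $C$ with $H\subset C\subset\calO_w\cap L(Z)$. Taking a common denominator of its
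generators, we find $Q\in\calO_v[T]$ such that $\ol Q\neq0$ and
$$C\subset\calO_v[T,Q^{-1}].$$

Step 2. {\sl Choice of a member.} Since $k$ is infinite, there is $\lambda\in A$ with
$\ol Q(\ol\lambda)\neq0$. The residue of $t_\lambda$ is $\ol\lambda$, hence $Q(t_\lambda)$ is a unit of
$\calO_v$. So the substitution $T=t_\lambda$ defines a homomorphism of $A$-algebras
$$e:C\to\calO_v,\qquad e(Z)=z_\lambda,\qquad e(u)=\lambda.$$
Set $\gtn=e^{-1}(\gtm_v)$ and $\gtP=\ker(e)$.

Step 3. {\sl The ring $C_\gtn/(u-\lambda)$ is regular.} Reduction modulo $\gtm_v$ defines a
homomorphism from $C$ to the discrete valuation ring $D=\kappa[T]_{(T-\ol\lambda)}$. Its composition
with the evaluation at $\ol\lambda$ is the reduction of $e$. Therefore it extends to a local
homomorphism $C_\gtn\to D$. Since $\ol\varepsilon=0$, the element $u-\lambda=F(T)-\lambda$ is mapped to
the uniformizer $T-\ol\lambda$. Hence $u-\lambda$ lies in the maximal ideal of the regular local ring
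$C_\gtn$ but not in its square, and the claim follows.

Step 4. {\sl The kernel of $e:C_\gtn\to\calO_v$ is generated by $u-\lambda$.} The prime ideal
$\gtP\cap A[Z]$ contains $f-\lambda h$ and meets $A$ in zero. So the localization of $A[Z]$ at this
ideal is a discrete valuation ring. The ring $C_\gtP$ dominates it and has the same fraction field,
hence the two rings coincide and $\gtP$ has height one. By Step 3, $u-\lambda$ generates a non-zero
prime ideal of $C_\gtn$. This ideal is contained in $\gtP C_\gtn$, and therefore equals it.

Thus $R'=e(C_\gtn)$ is a regular local ring, essentially of finite type over $A$ and dominated by
$\calO_v$. It contains $A[z_\lambda]$, which equals $R_0$ by lemma \ref{hensellem}, so its fraction
field is $K$. Being normal, it contains $R$. Hence $R'$ is a uniformization of $R$ along $v$.
\end{proof}

\begin{rem}
Step 2 is the only place where we use that $k$ is infinite. Step 3 takes the place of generic
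smoothness, which may fail for the function $u$ on $\Spec(C)$. No condition is imposed on the rank of
$v$ or on the extension $\kappa/k$.
\end{rem}

\subsection{Main results}

\begin{cor}\label{LUcor}
Assume that (B) is satisfied by all complete regular local rings of dimension at most $n+1$ with
infinite residue field. Then any complete local domain of dimension $n$ with infinite residue field
admits local uniformization.
\end{cor}
\begin{proof}
We can assume that $n>0$ and use the notation of \S\ref{pencilsec}. The scheme $W=\bfA^1_A$ is regular
and quasi-excellent, it has dimension $n+1$, and its residue fields are infinite. By corollary
\ref{Bcor}, $\Bl_{(f,h)}(W)$ has a desingularization. Restrict it to the chart $\Spec(H)$. A valuation
ring of $L(Z)$ which contains $H$ has a center on this restriction, so it contains the ring of an
affine neighborhood of that center. Thus proposition \ref{pencilprop} applies.
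\end{proof}

\begin{proof}[Proof of theorems \ref{mainth} and \ref{finiteth}]
For theorem \ref{mainth}, let $\calC$ be the class of infinite fields. Then ${\rm B}(d)$ holds, and
corollary \ref{LUcor} provides local uniformization. So theorem \ref{patchth} applies. For theorem
\ref{finiteth}, let $\calC$ be the class of all fields. Local uniformization holds by the corollary
when the residue field is infinite and by the assumption when it is finite, and we conclude in the
same way.
\end{proof}

\begin{rem}
The ring $R_0$ of \S\ref{pencilsec} is defined for any residue field, and it is a hypersurface in a
complete regular local ring of dimension $n+1$. A uniformization of $R_0$ is also a uniformization of
$R$. So the extra assumption in theorem \ref{finiteth} has to be checked only for hypersurfaces.
\end{rem}

We finish by bounding the number of generators in (B), using the classical method of generic
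projection. The {\em degree of imperfection} of a field $k$ is zero in characteristic zero, and it is
the number $r$ with $[k:k^p]=p^r$ in characteristic $p$.

\begin{prop}\label{genprop}
Let $A$ be a complete regular local ring of dimension $n>0$, whose residue field $k$ is infinite and
has finite degree of imperfection $r$. If the blow up of $\Spec(A)$ along any non-zero ideal with at
most $2n+r+1$ generators admits a desingularization, then $A$ satisfies (B).
\end{prop}
\begin{proof}
Let $Y$ be the blow up along a non-zero ideal $I$, and set $\calL=I\calO_Y$.

Step 1. {\sl The fibers of $\Omega_{Y/A}$ on $Y_\reg$ have dimension at most $n+r$.} Let
$y\in Y_\reg$ lie over $\gta\in\Spec(A)$. Set $s=\dim(A/\gta)$, and let $\tau$ be the transcendence
degree of $k(y)/k(\gta)$. The dimension inequality gives $\dim(\calO_{Y,y})+\tau\le n-s$. The fiber of
$\Omega_{Y/A}$ at $y$ has dimension at most $\dim(\calO_{Y,y})+\dim(\Omega_{k(y)/k(\gta)})$. If $k(y)$
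has characteristic zero, the second summand is $\tau$. Otherwise $k(\gta)$ is finite over
$\Frac(k[[t_1,\dots,t_s]])$. Then the degree of imperfection of $k(y)$ is $r+s+\tau$, and this number
bounds the second summand. The claim follows in both cases.

Step 2. {\sl Choice of generators.} Let $M_1$ be the complement of the diagonal in $Y_\reg\times_AY$,
let $M_2=\bfP(\Omega_{Y_\reg/A})$, and set $M=M_1\sqcup M_2$. The fibers of $Y$ over $A$ have dimension
at most $n-1$, so $\dim(M)\le2n+r-1$ by Step 1. The scheme $M$ carries a tautological family of
subschemes of length two in the fibers of $Y$: pairs of points over $M_1$, and tangent directions over
$M_2$. Restricting $\calL$ to this family and pushing forward, we obtain a vector bundle $\calE$ of
rank two on $M$. Generators of $I$ embed $Y$ in a projective space over $A$, hence $I$ generates
$\calE$.

Set $P=\bfP(\calE)\sqcup Y$, so that $\dim(P)\le2n+r$. The elements of $I$ generate the line bundle on
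$P$ which is $\calO(1)$ on the first part and $\calL$ on the second. For any finite set of points of
$P$, there is an element of $I$ which vanishes at none of them. Indeed, suppose that $a\in I$ works for
all points but one, and that $a'\in I$ does not vanish at the last point. Let $\mu$ run over an
infinite subset of $A$ with distinct residues. Then $a+\mu a'$ vanishes at any one of the points for at
most one $\mu$. Applying this repeatedly to the maximal points of the common zero locus, we find
$2n+r+1$ elements of $I$ without common zeros on $P$. Let $I'$ be the ideal they generate, and set
$Y'=\Bl_{I'}(\Spec(A))$.

Step 3. {\sl Comparison of $Y$ and $Y'$.} Since $I'\calO_Y=\calL$ is invertible and ample, there is a
finite birational morphism $\varphi:Y\to Y'$. Since $I'$ generates $\calE$, a geometric fiber of
$\varphi$ which meets $Y_\reg$ contains no subscheme of length two. By Nakayama's lemma, $\varphi$ is
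an isomorphism over a neighborhood of $\varphi(Y_\reg)$. In particular,
$\varphi(Y_\reg)\subset Y'_\reg$.

Let $Y''=\Bl_\calJ(Y')$ be a desingularization. The blow up of $Y$ along $\calJ\calO_Y$ is finite and
birational over the normal scheme $Y''$, hence it equals $Y''$. Its center is disjoint from $Y_\reg$,
so it is a desingularization of $Y$.
\end{proof}

\end{document}
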